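\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\i{\mathrm i}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\1{{\bf 1}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\cN{\widetilde{\mathcal N}}
\def\eps{\varepsilon}
\newcommand{\noi}{\noindent}
\newcommand{\wh}{\widehat}
\newcommand{\limfdd}{\ \stackrel{\rm fdd}{\longrightarrow}\ }
\newcommand{\limd}{\ \stackrel{\rm d}{\longrightarrow}\ }

\begin{document}

\title{Scaling transition for network traffic with interacting sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
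\maketitle

\begin{abstract}
The limit theorems that derive self-similarity of aggregated traffic from heavy tails assume independent sources. We remove this assumption for reversible stochastic networks, a class containing loss networks, processor-sharing links and random-access networks. Session sizes have tail index $1<\alpha<2$, and both the arrival rates and the transmission speeds may depend on the state of the whole network. We prove that the time integral of a general observable has asymptotically the law of an explicit integrated Poisson shot-noise, whose pulse heights are given by static covariances. The network may grow at any rate and the interaction need not be weak. The main hypothesis is a bound on the relaxation time of the same network with exponential sizes. For $\lambda^\gamma$ interacting sources at time scale $\lambda$ this gives stable, Telecom and fractional Brownian limits for $\gamma<\alpha-1$, $\gamma=\alpha-1$ and $\gamma>\alpha-1$. The bound on the relaxation time is optimal. In a critical mean-field network it breaks down at $\gamma=2(\alpha-1)$, and there we prove a second scaling transition, governed by a nonlinear fractional Langevin equation.

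\medskip

{\small \noi {\it Keywords:} heavy tails, long-range dependence, interacting sources, scaling transition, Telecom process, stable L\'evy sheet, fractional Brownian sheet, insensitivity, Poincar\'e inequality, Erlang loss system, processor sharing, hard-core model, Curie--Weiss model}
\end{abstract}

\section{Introduction}

The standard explanation of long-range dependence (LRD) in data networks is that the traffic consists of many sessions with heavy-tailed sizes \cite{tws, mrrs}. Its mathematical form is a limit theorem for the cumulative traffic
\begin{equation}\label{A}
A_{\lambda,\gamma}(x,y):=\sum_{1\le i\le \lambda^\gamma y}\int_0^{\lambda x}\big(X_i(t)-\E X_i(t)\big)\,\d t,\qquad \lambda\to\infty .
\end{equation}
Here $X_i$ is the stationary activity process of the $i$th source, and $\gamma>0$ fixes how the number of sources grows with the time scale. In the classical models the $X_i$ are independent and the sessions have tail index $\alpha\in(1,2)$. After normalization, the random field (RF) in \eqref{A} then converges to
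\begin{equation}\label{tri}
V_\gamma=\begin{cases}
\text{an $\alpha$-stable L\'evy sheet},&\gamma<\alpha-1,\\
\text{the Telecom RF},&\gamma=\alpha-1,\\
\text{a fractional Brownian sheet},&\gamma>\alpha-1.
\end{cases}
\end{equation}
The two outer cases go back to Mikosch, Resnick, Rootz\'en and Stegeman \cite{mrrs} and the middle one to Gaigalas and Kaj \cite{gk}; see also \cite{ptl, ms, kt, dk}. Leipus, Pilipauskait\.e and Surgailis \cite{lps} obtained a trichotomy of this kind for general shot-noise and regenerative sources, and treated it as an instance of scaling transition for RFs \cite{pus, pis}. Their sources may be queues of limited capacity, but every source has a server of its own.

All these traffic results rest on independence of the sources. In an actual network the sources compete: a long session blocks other sessions or slows them down, and this affects further sessions in turn. The objection is an old one. It is discussed in \cite{ervw}, and the simulations in \cite{pkc} indicate that LRD survives such competition. We are not aware of a proof of \eqref{tri} for sources that share a resource. The usual tools are not available. The characteristic function of \eqref{A} does not factorize, and a large network does not empty, hence does not regenerate, on the time scales of interest.

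We solve this problem for reversible networks. Let $n=(n_i)$ count the sessions in progress at each source. In state $n$, source $i$ opens sessions at rate $\beta_i(n)$ and each of its sessions is transmitted at speed $s_i(n)$. These functions are tied by a detailed balance relation, which holds for loss networks and symmetric queues \cite{kelly}, for balanced bandwidth sharing \cite{bp} and for carrier-sense random access \cite{bkms}. Our main result (Theorem \ref{thm1}) is a {\it decoupling principle}. For a possibly nonlinear observable $f$,
\begin{equation}\label{dec}
\int_0^t\big(f(n(u))-\E f\big)\d u\ \approx\ \sum_i\kappa_i(f)\int_0^t\big(n_i^\circ(u)-\E n_i\big)\d u,
\qquad \kappa_i(f):=\frac{\Cov(f,n_i)}{\E n_i},
\end{equation}
in distribution, where the $n^\circ_i$ are {\it independent} M/G/$\infty$ processes. The approximation is uniform in the size and the structure of the network. It holds on $[0,T]$ whenever
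\begin{equation}\label{cond}
\tau\,\ell^{1-\alpha}\to0,\qquad\text{where}\quad \ell:=T\wedge (NT)^{1/\alpha}.
\end{equation}
Here $N$ is the mean number of sessions, so $\ell$ is the length of the longest sessions seen in $[0,T]$. The number $\tau$ is a relaxation time of the network with {\it exponential} sizes. Thus the question about a process with long memory is reduced to a spectral gap estimate for a Markov chain, and many such estimates are known.

The paper is arranged as follows. Section \ref{s2} defines the limit RFs. Section \ref{s3} proves \eqref{dec} and deduces the trichotomy for interacting sources (Theorem \ref{thm2}). The limits are integrals with respect to the fields in \eqref{tri}, and in general their increments in $y$ are dependent. Section \ref{s4} applies the theorems to random-access networks up to the uniqueness threshold, and to Erlang's loss system and a processor-sharing link at critical load. Section \ref{s5} shows that \eqref{cond} cannot be relaxed. For a critical mean-field network we find the limit for every $\gamma>0$ (Theorem \ref{thm3}). There are five regimes, and the Gaussian one occupies only the interval $\alpha-1<\gamma<2(\alpha-1)$.

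Several ideas in the proof have a history. The reduction of a nonlinear observable to a linear one is in the spirit of the reduction principle for LRD sequences \cite{taqqu} and of the Boltzmann--Gibbs principle \cite{br}. Regarding a long session as a permanent customer is a familiar device for processor-sharing queues \cite{bnz}. Lemma \ref{lem1} is a version of the $H_{-1}$ variance bound for Markov processes \cite{kv, klo}. The new estimate is Lemma \ref{lem2}. It shows that a slowly evolving function of the residual sizes becomes almost linear in $n$ when these sizes are averaged out. A related interplay between spectral gaps and random thinning appears in \cite{cfyz}.

Some questions remain open. We do not treat networks without detailed balance, or sessions that move between sources. The size distribution is required to have a density component bounded from below, which is not needed for independent sources. Apart from Remark \ref{rem1}, we discuss finite-dimensional convergence only.

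\smallskip

{\it Notation.} We write $\limd$ for convergence in law and $\limfdd$ for convergence of finite-dimensional distributions. The letter $C$ denotes finite constants that can change from line to line. We put $\Psi(z):=\e^{\i z}-1-\i z$, so that $|\Psi(z)|\le 2|z|\wedge z^2/2$ for real $z$. Further, $|n|:=\sum_in_i$, $e_i$ is the $i$th unit vector, and $\nabla_iG(n):=G(n+e_i)-G(n)$.

\section{Limit random fields}\label{s2}

Fix $\alpha\in(1,2)$ and $c>0$, and put
$$
\gamma_0:=\alpha-1,\qquad H(\gamma):=\begin{cases}(1+\gamma)/\alpha,&\gamma\le\gamma_0,\\ (3-\alpha+\gamma)/2,&\gamma\ge\gamma_0.\end{cases}
$$
For $x_1,\dots,x_q>0$ and $\theta\in\R^q$ let $\chi:=\sum_k\theta_k\1_{(0,x_k]}$ and
\begin{equation}\label{Lambda}
\Lambda_\gamma(\theta):=\begin{cases}
c\int_\R\d u\int_0^\infty\Psi\big(r\chi(u)\big)\,\alpha r^{-1-\alpha}\d r,&\gamma<\gamma_0,\\[3pt]
c\int_\R\d u\int_0^\infty\Psi\big(\int_u^{u+r}\chi(t)\d t\big)\,\alpha r^{-1-\alpha}\d r,&\gamma=\gamma_0,\\[3pt]
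-\frac{c}{2(\alpha-1)}\int_{\R^2}\chi(u)\chi(u')|u-u'|^{1-\alpha}\d u\,\d u',&\gamma>\gamma_0.
\end{cases}
\end{equation}
Let $V_\gamma$ be the RF with stationary independent increments in $y$ such that $\E\exp\{\i\sum_k\theta_kV_\gamma(x_k,y)\}=\e^{y\Lambda_\gamma(\theta)}$. The three lines of \eqref{Lambda} give the three fields in \eqref{tri}. In the last case the Hurst indices are $(3-\alpha)/2$ and $1/2$.

If $\Lambda$ is the logarithm of an infinitely divisible characteristic function (ch.f.), then $|\Lambda|^{1/2}$ is subadditive, whence
\begin{equation}\label{growth}
|\Lambda(\theta)|\le2(1+|\theta|^2)\sup_{|\theta'|\le1}|\Lambda(\theta')|.
\end{equation}
The stochastic integral $V_\gamma(x;\varphi):=\int_0^1\varphi(v)V_\gamma(x,\d v)$ therefore exists for $\varphi\in L^2(0,1)$, and
\begin{equation}\label{Vphi}
\log\E\exp\Big\{\i\sum_kV_\gamma(x_k;\varphi_k)\Big\}=\int_0^1\Lambda_\gamma\big(\varphi_1(v),\dots,\varphi_q(v)\big)\d v.
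\end{equation}
In particular $V_\gamma(x;\1_{(0,y]})=V_\gamma(x,y)$. We need the classical trichotomy in the following weighted form.

\begin{prop}\label{prop1}
Let $R>0$ satisfy $\P(R>r)\sim c_Fr^{-\alpha}$ with $c_F>0$. Let $M=\lfloor\lambda^\gamma\rfloor$, $\nu_\lambda\to\nu>0$ and $\bar s_\lambda\to\bar s>0$. Let $X_1,\dots,X_M$ be independent stationary M/G/$\infty$ processes with arrival rate $\nu_\lambda$ and durations distributed as $R/\bar s_\lambda$. For $k=1,\dots,q$, let $\varphi_{\lambda,k}$ be constant on the intervals $((i-1)/M,i/M]$ and converge to $\varphi_k$ in $L^2(0,1)$. Then, jointly in $k$ and with $c=c_F\nu\bar s^{-\alpha}$,
$$
\lambda^{-H(\gamma)}\sum_{i=1}^M\varphi_{\lambda,k}(i/M)\int_0^{\lambda x_k}\big(X_i(t)-\E X_i(t)\big)\d t\limd V_\gamma(x_k;\varphi_k).
$$
\end{prop}

\noi {\bf Proof.} For $\varphi_{\lambda,k}\equiv1$ this is the limit theorem for the infinite source Poisson model \cite{mrrs, kt}; a linear change of time removes the dependence of the durations on $\lambda$. Let $\Lambda_{\lambda,\gamma}$ be the log ch.f.\ of the left-hand side in that case. Then $\Lambda_{\lambda,\gamma}\to\Lambda_\gamma$ locally uniformly, and $|\Lambda_{\lambda,\gamma}(\theta)|\le C(1+|\theta|^2)$ by \eqref{growth}. For general weights the log ch.f.\ equals $\int_0^1\Lambda_{\lambda,\gamma}(\theta_1\varphi_{\lambda,1}(v),\dots,\theta_q\varphi_{\lambda,q}(v))\d v$. The integrand converges in measure and is uniformly integrable, so the limit has the form \eqref{Vphi}. \hfill$\Box$

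\section{Interacting inputs}\label{s3}

\subsection{The model and the main results}

Let $\mathcal I$ be a finite set of sources. A {\it configuration} $\eta$ is a finite sum of point masses $\delta_{i,r}$ with $i\in\mathcal I$, $r>0$. Each of them stands for a session of source $i$ with residual size $r$. Let $n=n(\eta)\in\Z_+^{\mathcal I}$ count the sessions of each source. In state $n$, source $i$ opens new sessions at rate $\beta_i(n)\ge0$. Their sizes are independent, with a common distribution $F$ on $(0,\infty)$ of mean one. The residual size of every session of source $i$ decreases at speed $s_i(n)\in(0,1]$, and the session ends when it reaches zero.

We call this system a {\it reversible network} if some probability distribution $\pi$ on $\Z_+^{\mathcal I}$ satisfies
\begin{equation}\label{db}
\pi(n)\beta_i(n)=\pi(n+e_i)(n_i+1)s_i(n+e_i),\qquad n\in\Z_+^{\mathcal I},\ i\in\mathcal I.
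\end{equation}
We always assume that $\E n_i>0$ and $\E|n|^2<\infty$ under $\pi$, and that $\sum_i\beta_i(n)/(1+|n|)$ is bounded. No uniformity is required in these three conditions. Put
$$
\bar F(r):=F((r,\infty)),\qquad F_e(\d r):=\bar F(r)\d r,\qquad p(r):=F_e((r,\infty)).
$$
The insensitivity theorem \cite[Thm.\,2]{zach} states that under \eqref{db}, for every $F$ of mean one, the following distribution is stationary: $n$ has law $\pi$ and, given $n$, the residual sizes are independent with law $F_e$. We let $\eta_t$ be the corresponding stationary Markov process and $n(t):=n(\eta_t)$. Expectations of functions of $\eta$ or $n$ refer to this stationary distribution. For an {\it observable} $f\in L^2(\pi)$ put
$$
A(t,f):=\int_0^t\big(f(n(u))-\E f\big)\d u.
$$
Our assumption on the sizes is that, for some $\alpha\in(1,2)$ and $C_F<\infty$,
\begin{equation}\label{F}
\bar F(r)\le C_F(1+r)^{-\alpha},\qquad F(\d r)\ge C_F^{-1}(1+r)^{-1-\alpha}\d r,\qquad r>0.
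\end{equation}

The following quantities do not depend on $F$. Let
$$
\rho_i:=\E n_i,\qquad \nu_i:=\E\beta_i=\E[n_is_i],\qquad \bar s_i:=\nu_i/\rho_i\le1,\qquad N:=\sum_i\rho_i,
$$
and let $\kappa_i(f)=\Cov(f,n_i)/\rho_i$ as in \eqref{dec}. The distribution $\pi^i(n):=(n_i+1)\pi(n+e_i)/\rho_i$ describes the remaining sessions when one session of source $i$ lasts forever. Define
$$
\cD(G):=\sum_{n,j}\pi(n)\beta_j(n)(\nabla_jG(n))^2,\qquad
\cD^i(G):=\sum_{n,j}\pi^i(n)\beta_j(n+e_i)(\nabla_jG(n))^2.
$$
These are the Dirichlet forms of the network with exponential sizes, without and with a permanent session. The {\it relaxation time} is the smallest $\tau\ge1$ such that, for all square integrable $G$,
\begin{equation}\label{PI}
\Var_\pi(G)\le\tau\cD(G),\qquad \Var_{\pi^i}(G)\le\tau\cD^i(G)\quad(i\in\mathcal I).
\end{equation}
We measure an observable by the smallest constant $\|f\|_*$ such that $|\Cov(f,G)|\le\|f\|_*\cD(G)^{1/2}$ for all $G\in L^2(\pi)$. By \eqref{PI},
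\begin{equation}\label{star}
\|f\|_*^2\le\tau\Var(f),\qquad \Var\Big(\sum_ic_in_i\Big)\le\tau\sum_ic_i^2\nu_i.
\end{equation}

The {\it decoupled network} $n^\circ$ has the constant rates $\beta_i\equiv\nu_i$ and speeds $s_i\equiv\bar s_i$. Its components are independent M/G/$\infty$ processes with means $\rho_i$. Put
$$
A^\circ(t,f):=\sum_i\kappa_i(f)\int_0^t\big(n_i^\circ(u)-\rho_i\big)\d u.
$$

\begin{theorem}\label{thm1}
Consider reversible networks indexed by $\lambda\to\infty$, with a common $F$ satisfying \eqref{F} and with all $\bar s_i\ge s_*$ for a fixed $s_*>0$. Let $T=T_\lambda>0$ and
$$
\ell:=T\wedge(NT)^{1/\alpha},\qquad d_\lambda:=(NT\ell^{2-\alpha})^{1/2}.
$$
Assume that $\tau\ell^{1-\alpha}\to0$. Let the times $t_1,\dots,t_q\in[0,T]$ and the observables $f_1,\dots,f_q$ depend on $\lambda$ in any way such that $\|f_k\|_*^2=O(N)$. Then
\begin{equation}\label{main}
\E\exp\Big\{\frac{\i}{d_\lambda}\sum_{k=1}^qA(t_k,f_k)\Big\}-\E\exp\Big\{\frac{\i}{d_\lambda}\sum_{k=1}^qA^\circ(t_k,f_k)\Big\}\ \to\ 0.
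\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $F$ satisfy \eqref{F} and $\bar F(r)\sim c_Fr^{-\alpha}$. Consider reversible networks with sources $1,\dots,M$, where $M=\lfloor\lambda^\gamma\rfloor$, $\gamma>0$. Assume that $\nu_i$ and $\bar s_i$ do not depend on $i$ and tend to positive limits $\nu$ and $\bar s$, and that
\begin{equation}\label{cond2}
\tau=o\big(\lambda^{(\alpha-1)\min\{1,(1+\gamma)/\alpha\}}\big).
\end{equation}
For $0<y\le1$ let $f_y$ be observables such that $\|f_y\|_*^2=O(M)$ and the functions $v\mapsto\kappa_{\lceil Mv\rceil}(f_y)$ converge in $L^2(0,1)$ to some $\varphi_y$. Then, with $c=c_F\nu\bar s^{-\alpha}$ in \eqref{Lambda},
$$
\lambda^{-H(\gamma)}A(\lambda x,f_y)\limfdd V_\gamma(x;\varphi_y),\qquad x>0,\ 0<y\le1.
$$
\end{theorem}

A few comments on the hypotheses may be useful. The normalization $d_\lambda$ is the classical one: it equals $(NT)^{1/\alpha}$ for $N\le T^{\alpha-1}$ and $(NT^{3-\alpha})^{1/2}$ otherwise. Theorem \ref{thm1} needs no symmetry or convergence of the networks, and it includes the case of one fixed network. If $\tau$ is bounded, then \eqref{cond2} holds for every $\gamma$. In that case \eqref{star} shows that every observable with variance $O(N)$ is admissible. This includes the traffic $f_y=\sum_{i\le My}n_i$ corresponding to \eqref{A}. Finally,
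$$
\kappa_i(f)=\E_{\pi^i}f(\cdot+e_i)-\E_\pi f
$$
is the shift in the mean of $f$ caused by one permanent session of source $i$, and $\bar s_i$ is the mean speed of that session. So a long session acts as a rectangular pulse, whose height includes the reaction of all other sources.

\subsection{Mean square approximation}\label{s32}

To cover the stable regime we also need truncated sizes. For $1\le b\le\infty$, we say that $F$ satisfies $({\rm F}_b)$ if it has mean one, is concentrated on $(0,b]$, and obeys \eqref{F} for $r<b$. In this subsection we assume $({\rm F}_b)$, fix $T\ge1$ and write
$$
l:=T\wedge b,\qquad \eps:=\tau l^{1-\alpha}.
$$
Constants $C$ depend only on $\alpha$, $C_F$ and $s_*$. Since $p(u)\le C(1+u)^{1-\alpha}\1(u<b)$,
\begin{equation}\label{pl}
p(l)\le Cl^{2-\alpha}/T,\qquad \int_0^Tp(s_*u)\,\d u\le Cl^{2-\alpha}.
\end{equation}

Let $\cN$ be the point process of arrivals $(u,i,r)$, $u>0$, minus its compensator $\beta_i(n(u-))\d u\,F(\d r)$. For $t\le T$ and real coefficients $\kappa=(\kappa_i)$ put
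\begin{align}
h_i(u,r)&:=\kappa_i\big((r/\bar s_i)\wedge(t-u)_+\big),\label{h}\\
Y(t,\kappa)&:=\sum_{(i,r)\in\eta_0}h_i(0,r)-\sum_i\rho_i\int h_i(0,r)F_e(\d r)+\int_{u\le T}h_i(u,r)\,\d\cN.\label{Y}
\end{align}
In the decoupled network, $Y(t,\kappa(f))$ is exactly $A^\circ(t,f)$. The next result says that the same expression approximates $A(t,f)$ in the interacting network.

\begin{prop}\label{prop2}
If $\eps\le1$, then for every observable $f$ and $t\le T$,
$$
\E\big(A(t,f)-Y(t,\kappa(f))\big)^2\le C\eps^{2-\alpha}\,\|f\|_*^2\,Tl^{2-\alpha}.
$$
\end{prop}

The proof uses two lemmas, which are proved at the end of the subsection. For a measurable function $g$ of the configuration put $\wh g(n):=\E[g\,|\,n]$, $D_{i,r}g(\eta):=g(\eta+\delta_{i,r})-g(\eta)$ and
$$
\cE(g):=\E\sum_i\beta_i\int(D_{i,r}g)^2F(\d r),\qquad \|g\|_T^2:=\cE(g)+T^{-1}\E g^2.
$$
For $\psi\in L^2(F_e)$ with $\int\psi\,\d F_e=0$ put $U_i^\psi g(\eta):=\int g(\eta+\delta_{i,r})\psi(r)F_e(\d r)$.

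\begin{lem}\label{lem1}
Let $\Theta_u(\eta)$ be jointly measurable with $\sup_u\E\Theta_u^2<\infty$. Suppose that $|\E[\Theta_ug]|\le B_u\|g\|_T$ whenever $\|g\|_T<\infty$. Then $\E\big(\int_0^T\Theta_u(\eta_u)\d u\big)^2\le8\int_0^TB_u^2\,\d u$.
\end{lem}

\begin{lem}\label{lem2}
Let $\|g\|_T\le1$, and let $\psi_i$, $i\in\mathcal I$, satisfy $\int\psi_i\,\d F_e=0$ and $\int\psi_i^2\,\d F_e\le\sigma^2$. Then:

\smallskip
\noi (i) $\cD(\wh g)\le Cl^{2-\alpha}$;

\smallskip
\noi (ii) $\sum_i\rho_i\Var_{\pi^i}\big(\wh{U_i^{\psi_i}g}\big)\le C\tau\sigma^2l^{2-\alpha}$;

\smallskip
\noi (iii) if $\eps\le1$, there are real numbers $c_i$ such that $\cD\big(\wh g-\sum_ic_in_i\big)\le C(\eps l)^{2-\alpha}$.
\end{lem}

Lemma \ref{lem1} and Lemma \ref{lem2}\,(i) give, for any measurable family of observables $f_u$ bounded in $L^2(\pi)$,
\begin{equation}\label{var}
\Var\Big(\int_0^Tf_u(n(u))\d u\Big)\le Cl^{2-\alpha}\int_0^T\|f_u\|_*^2\,\d u.
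\end{equation}

\noi {\bf Proof of Proposition \ref{prop2}.} \underline{Step 1.} An identity for $Y$. For the moment let $\kappa$ be arbitrary. For $0\le u\le t$ put
$$
w_i:=\kappa_i/\bar s_i,\qquad J_i:=n_is_i-\beta_i,\qquad p_i:=p(\bar s_i(t-u)),\qquad \zeta_i(r):=\1\big(r>\bar s_i(t-u)\big)-p_i.
$$
Consider $\Phi_u:=\sum_{(i,r)\in\eta_u}h_i(u,r)$. It jumps only at arrivals, because $h_i(u,0)=0$, and $\Phi_t=0$. For almost every $u$, the term of one session has derivative
$$
-\kappa_i\Big\{\frac{s_i}{\bar s_i}+\Big(1-\frac{s_i}{\bar s_i}\Big)\big(\zeta_i(r)+p_i\big)\Big\}.
$$
Also $\int h_i(u,r)F(\d r)=w_i(1-p_i)$ and $\E\Phi_0=\int_0^t\sum_i\kappa_i\rho_ip_i\,\d u$. Writing $\Phi_t-\Phi_0$ as the sum of the jumps plus the integral of the derivative, we obtain
\begin{equation}\label{id}
Y(t,\kappa)=\int_0^t\Big\{\sum_iw_i(1-p_i)J_i+\sum_i\kappa_ip_i(n_i-\rho_i)+\sum_{(i,r)\in\eta_u}\kappa_i\Big(1-\frac{s_i}{\bar s_i}\Big)\zeta_i(r)\Big\}\d u,
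\end{equation}
where $J_i,n_i,s_i$ are evaluated at $n(u)$.

Now let $\kappa=\kappa(f)$, and assume by homogeneity that $\|f\|_*=1$. By \eqref{id}, the difference $A(t,f)-Y(t,\kappa)$ is the integral over $[0,t]$ of $\Theta^1+\Theta^2_u-\Theta^3_u-\Theta^4_u$, where
\begin{align*}
\Theta^1&:=f-\E f-\sum_iw_iJ_i,& \Theta^2_u&:=\sum_iw_ip_iJ_i,\\
\Theta^3_u&:=\sum_i\kappa_ip_i(n_i-\rho_i),& \Theta^4_u&:=\sum_{(i,r)\in\eta}\kappa_i(1-s_i/\bar s_i)\zeta_i(r).
\end{align*}

\noi \underline{Step 2.} The term $\Theta^1$. By \eqref{db}, $\E[J_iG]=\E[\beta_i\nabla_iG]$ for $G\in L^2(\pi)$. Hence
\begin{equation}\label{J}
\E J_i=0,\qquad \E[J_in_j]=\nu_i\1(i=j),\qquad \Big\|\sum_ic_iJ_i\Big\|_*^2\le\sum_ic_i^2\nu_i.
\end{equation}
Since $w_i=\Cov(f,n_i)/\nu_i$, we have $\sum_iw_i^2\nu_i=\Cov(f,\sum_iw_in_i)\le\|f\|_*(\sum_iw_i^2\nu_i)^{1/2}$. That is,
\begin{equation}\label{w}
\sum_iw_i^2\nu_i\le\|f\|_*^2.
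\end{equation}
It follows that $\|\Theta^1\|_*\le2$. By \eqref{J}, $\Theta^1$ is orthogonal to the constants and to every $n_j$; this is the reason for the choice of $\kappa(f)$. For $\|g\|_T\le1$ and $c_i$ as in Lemma \ref{lem2}\,(iii), therefore,
$$
\big(\E[\Theta^1g]\big)^2=\Big(\E\Big[\Theta^1\Big(\wh g-\sum_ic_in_i\Big)\Big]\Big)^2\le C(\eps l)^{2-\alpha}.
$$
By Lemma \ref{lem1}, the integral of $\Theta^1$ has second moment at most $C\eps^{2-\alpha}Tl^{2-\alpha}$.

\smallskip
\noi \underline{Step 3.} The other terms. We show that each of their integrals has second moment at most $C\tau l^{4-2\alpha}$. This suffices, because $\tau l^{4-2\alpha}\le\eps Tl^{2-\alpha}$ and $\eps\le\eps^{2-\alpha}$. Put $\bar p_u:=p(s_*(t-u))\ge\max_ip_i$. By \eqref{pl}, $\int_0^t\bar p_u\d u\le Cl^{2-\alpha}$.

By \eqref{J} and \eqref{w}, $\|\Theta^2_u\|_*^2\le\bar p_u$, and \eqref{var} gives the claim for $\Theta^2$. By \eqref{star} and \eqref{w}, $\E(\Theta^3_u)^2\le\tau\bar p_u^2$, and Minkowski's inequality gives the claim for $\Theta^3$.

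For $\Theta^4$, the form of the stationary distribution yields
$$
\E[\Theta_u^4g]=\sum_i\kappa_i\rho_i\,\E_{\pi^i}\Big[\Big(1-\frac{s_i(\cdot+e_i)}{\bar s_i}\Big)\wh{U_i^{\zeta_i}g}\Big].
$$
Under $\pi^i$ the variable $s_i(\cdot+e_i)\in(0,1]$ has mean $\bar s_i$. So the first factor in the expectation is centered, with variance at most $1/\bar s_i$. Moreover $\kappa_i^2\rho_i/\bar s_i=w_i^2\nu_i$ and $\int\zeta_i^2\d F_e\le\bar p_u$. The Cauchy--Schwarz inequality, \eqref{w} and Lemma \ref{lem2}\,(ii) now give
$$
\big(\E[\Theta_u^4g]\big)^2\le\sum_i\rho_i\Var_{\pi^i}\big(\wh{U_i^{\zeta_i}g}\big)\le C\tau\bar p_ul^{2-\alpha}\|g\|_T^2.
$$
The claim for $\Theta^4$ follows from Lemma \ref{lem1}. \hfill$\Box$

\medskip

\noi {\bf Proof of Lemma \ref{lem1}.} Put $S_u:=\int_u^T\Theta_t(\eta_t)\d t$ and $v:=\sup_u\E S_u^2<\infty$. Let $g_u(\eta)$ be the expectation of $S_u$ for the process started from $\eta$ at time $u$, or zero if this expectation does not converge absolutely. Then $\E g_u^2\le v$.

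Let $h$ be bounded and measurable, and let $\cM_t:=\int_{u\le t}h(u,\eta_{u-},i,r)\d\cN$. This is a martingale whose total variation on $[0,T]$ is square integrable. By the martingale property and Fubini's theorem,
$$
\E[S_0\cM_T]=\int_0^T\E[\Theta_t(\eta_t)\cM_t]\,\d t=\E\int_0^TS_u\,\d\cM_u,
$$
with a pathwise Stieltjes integral on the right. By the strong Markov property, $S_u$ can be replaced by $g_u(\eta_{u-}+\delta_{i,r})$ at an arrival $(u,i,r)$, and by $g_u(\eta_u)$ in the integral against the compensator. The compensation formula and stationarity then give
$$
\E[S_0\cM_T]=\int_0^T\E\sum_i\beta_i\int h\,D_{i,r}g_u\,F(\d r)\,\d u,\qquad
\E\cM_T^2=\int_0^T\E\sum_i\beta_i\int h^2F(\d r)\,\d u.
$$
Take $h=D_{i,r}g_u\1(|D_{i,r}g_u|\le K)$, apply the Cauchy--Schwarz inequality and let $K\to\infty$. We get $\int_0^T\cE(g_u)\d u\le\E S_0^2$, and hence $\int_0^T\|g_u\|_T^2\d u\le2v$. Consequently, for every $t\le T$,
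$$
\E S_t^2=2\int_t^T\E[\Theta_ug_u]\,\d u\le2\Big(2v\int_0^TB_u^2\,\d u\Big)^{1/2}.
$$
Taking the supremum over $t$ proves the lemma. \hfill$\Box$

\medskip

\noi {\bf Proof of Lemma \ref{lem2}.} Write $U_i:=U_i^{\psi_i}$. Fix $n$ with $\pi(n)>0$ and number the sessions by $a=1,\dots,|n|$. Let $i(a)$ be their sources and $r_a$ their residual sizes, which are independent with law $F_e$. The variables $\psi_{i(a)}(r_a)$ are orthogonal, and $\E[g\,\psi_{i(a)}(r_a)\,|\,n]=\wh{U_ig}(n-e_i)$ for $i=i(a)$. Bessel's inequality gives
\begin{equation}\label{B1}
\sum_in_i\big(\wh{U_ig}(n-e_i)\big)^2\le\sigma^2\,\wh{g^2}(n).
\end{equation}
If $\omega\in L^2(F_e)$ is also centered, the products $\psi_{i(a)}(r_a)\omega(r_{a'})$ with $a<a'$ are orthogonal, and so are those with $a>a'$. Hence
\begin{equation}\label{B2}
\sum_{i,j}n_j\big(n_i-\1(i=j)\big)\big(\wh{U_j^\omega U_ig}(n-e_i-e_j)\big)^2\le2\sigma^2\,\wh{g^2}(n)\int\omega^2\d F_e.
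\end{equation}

Next we separate short and long residual sizes. For $1\le m\le l$ put
$$
\omega_m(r):=1-\frac{\1(r\le m)}{1-p(m)}.
$$
By $({\rm F}_b)$, $1-p(m)\ge\int_0^1\bar F(r)\d r\ge1/C$. Thus $\omega_m$ is centered and $\int\omega_m^2\d F_e=p(m)/(1-p(m))\le Cp(m)$. At any $n$ with $\pi(n+e_j)>0$ we have
$$
\nabla_j\wh g=\int\wh{D_{j,r}g}\,F_e(\d r)=\wh{U_j^{\omega_m}g}+\frac1{1-p(m)}\int_0^m\wh{D_{j,r}g}\,\bar F(r)\d r.
$$
Note that $\int_0^m\bar F(r)^2(1+r)^{1+\alpha}\d r\le Cm^{2-\alpha}$. The Cauchy--Schwarz inequality and the lower bound in \eqref{F} therefore give
\begin{equation}\label{key}
\big(\nabla_j\wh g-\wh{U_j^{\omega_m}g}\big)^2\le Cm^{2-\alpha}\int\big(\wh{D_{j,r}g}\big)^2F(\d r).
\end{equation}
Finally, \eqref{db} and $s_j\le1$ imply
\begin{equation}\label{dom}
\pi(n)\beta_j(n)\le(n_j+1)\pi(n+e_j)=\rho_j\pi^j(n).
\end{equation}

\noi (i) Use \eqref{key} with $m=l$, then \eqref{dom}, and then \eqref{B1} with $\omega_l$ in place of $\psi_i$. This gives $\cD(\wh g)\le C(l^{2-\alpha}\cE(g)+p(l)\E g^2)$. By \eqref{pl}, the right-hand side is at most $Cl^{2-\alpha}$.

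\smallskip
\noi (ii) Put $\mu_{ij}(n):=(n_i+1)\pi(n+e_i)\beta_j(n+e_i)$. By \eqref{PI}, the sum in (ii) is at most $\tau\sum_{i,j,n}\mu_{ij}(n)(\nabla_j\wh{U_ig}(n))^2$. Apply \eqref{key} with $m=l$ and with $U_ig$ in place of $g$. As $U_i$ commutes with $D_{j,r}$, we obtain the bound $C\tau(l^{2-\alpha}\Sigma_1+\Sigma_2)$, where
$$
\Sigma_1:=\sum_{i,j,n}\mu_{ij}(n)\int\big(\wh{U_iD_{j,r}g}(n)\big)^2F(\d r),\qquad
\Sigma_2:=\sum_{i,j,n}\mu_{ij}(n)\big(\wh{U_j^{\omega_l}U_ig}(n)\big)^2.
$$
We have $\mu_{ij}(n-e_i)=n_i\pi(n)\beta_j(n)$, so \eqref{B1} applied to $D_{j,r}g$ yields $\Sigma_1\le\sigma^2\cE(g)$. By \eqref{dom}, $\mu_{ij}(n-e_i-e_j)\le n_j(n_i-\1(i=j))\pi(n)$, so \eqref{B2} yields $\Sigma_2\le C\sigma^2p(l)\E g^2$. Part (ii) now follows from \eqref{pl}.

\smallskip
\noi (iii) Take $m:=\eps l=\tau l^{2-\alpha}\in[1,l]$ and $c_j:=\E_{\pi^j}\wh{U_j^{\omega_m}g}$. By \eqref{key}, \eqref{dom} and part (ii),
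$$
\cD\Big(\wh g-\sum_jc_jn_j\Big)\le Cm^{2-\alpha}+2\sum_j\rho_j\Var_{\pi^j}\big(\wh{U_j^{\omega_m}g}\big)
\le C\big(m^{2-\alpha}+\tau m^{1-\alpha}l^{2-\alpha}\big).
$$
Both terms in the last bracket equal $(\eps l)^{2-\alpha}$. \hfill$\Box$

\subsection{Convergence in distribution}

\noi {\bf Proof of Theorem \ref{thm1}.} Note that $\ell\to\infty$, since $\tau\ge1$.

\smallskip
\noi \underline{Step 1.} Truncation. Let $\tilde f_k:=f_k/d_\lambda$. We claim that it suffices to prove \eqref{main} for size distributions satisfying $({\rm F}_b)$, with $b=b_\lambda$ and a fixed $C_F$, under the conditions
\begin{equation}\label{red}
\eps=\tau l^{1-\alpha}\to0,\qquad \|\tilde f_k\|_*^2\le C/(Tl^{2-\alpha}),\qquad l=T\wedge b.
\end{equation}
By passing to subsequences, we may suppose that $\ell=T$ for all $\lambda$ or that $\ell<T$ for all $\lambda$. In the first case take $b=\infty$.

In the second case $NT=\ell^\alpha$. Fix $K\ge1$ and let $b:=K\ell$. Let $F'$ be the law of a variable equal to $b$ with probability $\vartheta$ and to $R\wedge b$ otherwise, where $R$ has law $F$ and
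$$
\vartheta:=\frac{p(b)}{b-1+p(b)}\le Cb^{-\alpha}.
$$
This choice gives $F'$ mean one. For large $b$, $F'$ satisfies $({\rm F}_b)$ with a constant independent of $b$. Replacing $F$ by $F'$ changes none of $\pi$, $\tau$, $\nu_i$, $\bar s_i$, $\kappa_i$, $\|\cdot\|_*$. Since $\ell\le l\le K\ell$, conditions \eqref{red} hold for each fixed $K$.

The total variation distance between $F$ and $F'$ is at most $Cb^{-\alpha}$, and that between $F_e$ and $F'_e$ is at most $Cb^{1-\alpha}$. Start the two stationary networks from the same $n(0)$, give them the same arrivals as long as they agree, and couple each pair of sizes optimally. The probability that they differ somewhere on $[0,T]$ is at most
$$
CNb^{1-\alpha}+CT\sum_i\nu_i\,b^{-\alpha}\le C\big(K^{1-\alpha}\ell/T+K^{-\alpha}\big)\le CK^{1-\alpha},
$$
with $C$ independent of $K$. The same bound holds for the two decoupled networks. Letting $\lambda\to\infty$ and then $K\to\infty$ proves the claim.

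Assume \eqref{red} from now on. By Proposition \ref{prop2}, $\sum_kA(t_k,\tilde f_k)$ can be replaced by $Y:=\sum_kY(t_k,\kappa(\tilde f_k))$. This variable has the form \eqref{Y}, with $h_i$ now a sum of $q$ functions \eqref{h}. Put $z_i:=\sum_k|\kappa_i(\tilde f_k)|/\bar s_i$. By \eqref{w},
\begin{equation}\label{z}
|h_i(u,r)|\le z_i(r\wedge l)\quad(r\le b),\qquad \sum_i\nu_iz_i^2\le C/(Tl^{2-\alpha}).
\end{equation}
Let $\cM_t:=\int_{u\le t}h_i(u,r)\d\cN$ and
$$
c_i(u):=\int\Psi(h_i(u,r))F(\d r),\qquad \Gamma_t:=\int_0^t\sum_i\beta_i(n(u))c_i(u)\d u,\qquad \Gamma^\circ:=\E\Gamma_T.
$$
In the decoupled network the initial sessions and the arrivals form independent Poisson processes. So the second ch.f.\ in \eqref{main} equals
\begin{equation}\label{target}
\exp\Big\{\sum_i\rho_i\int\Psi(h_i(0,r))F_e(\d r)+\Gamma^\circ\Big\}.
\end{equation}

\noi \underline{Step 2.} We show that
\begin{equation}\label{lln}
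\Gamma^\circ=O(1),\qquad \E|\Gamma_T-\Gamma^\circ|\to0.
\end{equation}
By \eqref{z} and the upper bound in \eqref{F}, $|c_i(u)|\le C\min\{z_i^2l^{2-\alpha},z_i^\alpha\}$. Hence $\sum_i\nu_i|c_i(u)|\le C/T$, which gives the first relation.

Fix $L\ge1$. If $z_i>L/l$, then $|c_i(u)|\le Cz_i^2(l/L)^{2-\alpha}$. Such sources therefore contribute at most $CL^{\alpha-2}$ to $\E|\Gamma_T-\Gamma^\circ|$. For the other sources $|c_i(u)|\le CL^2l^{-\alpha}$, so the sum of $\nu_i|c_i(u)|^2$ over them is at most $CL^2l^{-\alpha}/T$.

Write $\beta_i=n_is_i-J_i$. By \eqref{star} and \eqref{J}, for any real $c_i$,
$$
\Big\|\sum_ic_i\beta_i\Big\|_*^2\le2\tau\E\Big(\sum_i|c_i|n_i\Big)^2+2\sum_ic_i^2\nu_i
\le2\tau s_*^{-2}\Big(\sum_i|c_i|\nu_i\Big)^2+4\tau^2\sum_ic_i^2\nu_i.
$$
Apply this bound and \eqref{var} to the real and imaginary parts of $c_i(u)\1(z_i\le L/l)$. The corresponding part of $\Gamma_T-\Gamma^\circ$ has second absolute moment at most
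$$
CTl^{2-\alpha}\big(\tau T^{-2}+\tau^2L^2l^{-\alpha}T^{-1}\big)\le C(\eps+L^2\eps^2).
$$
Letting $\lambda\to\infty$ and then $L\to\infty$ proves \eqref{lln}.

\smallskip
\noi \underline{Step 3.} The arrivals. The process $\exp\{\i\cM_t-\Gamma_t\}$ is a local martingale, and its modulus $\exp\{-{\rm Re}\,\Gamma_t\}$ is continuous and nondecreasing. Stop it when $-{\rm Re}\,\Gamma_t$ reaches $|\Gamma^\circ|+1$. The stopped process is a martingale, bounded uniformly in $\lambda$. By \eqref{lln}, its value at $T$ differs from $\exp\{\i\cM_T-\Gamma^\circ\}$ by $o_P(1)$. Thus \eqref{lln} alone implies
\begin{equation}\label{mart}
\E\big|\E[\e^{\i\cM_T}\,|\,\eta_0]-\e^{\Gamma^\circ}\big|\to0.
\end{equation}

\noi \underline{Step 4.} The initial sessions. Put $y_i:=\int(\e^{\i h_i(0,r)}-1)F_e(\d r)$. By \eqref{z}, $|y_i|\le Cz_il^{2-\alpha}$ and $\tau\sum_i\nu_i|y_i|^2\le C\eps$. Given $n(0)=n$, the variable $\exp\{\i\sum_{(i,r)\in\eta_0}h_i(0,r)\}$ has mean $\prod_i(1+y_i)^{n_i}$. Since $|1+y_i|\le1$ and ${\rm Re}\,y_i\le0$,
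$$
\E\Big|\prod_i(1+y_i)^{n_i}-\e^{\sum_i\rho_iy_i}\Big|\le\sum_i\rho_i|y_i|^2+\E\Big|\sum_i(n_i-\rho_i)y_i\Big|\le C(\eps+\eps^{1/2}),
$$
where we used \eqref{star}. Together with \eqref{mart}, this shows that $\E\e^{\i Y}$ differs from \eqref{target} by $o(1)$. \hfill$\Box$

\medskip

\noi {\bf Proof of Theorem \ref{thm2}.} Given points $(x_k,y_k)$ and real $\theta_k$, take $T=\lambda\max_kx_k$, $t_k=\lambda x_k$ and $f_k=\theta_kd_\lambda\lambda^{-H(\gamma)}f_{y_k}$. The quantities $N$, $\ell$ and $d_\lambda$ are of exact order $\lambda^\gamma$, $\lambda^{\min\{1,(1+\gamma)/\alpha\}}$ and $\lambda^{H(\gamma)}$. By \eqref{cond2}, Theorem \ref{thm1} applies and allows us to replace $A$ by $A^\circ$. The limit of $A^\circ$ is given by Proposition \ref{prop1}. \hfill$\Box$

\begin{rem}\label{rem1}
Inequality \eqref{var} with $b=\infty$ gives $\Var A(t,f)\le C\|f\|_*^2t^{3-\alpha}$ for $t\ge1$. Suppose that in Theorem \ref{thm2} also $\Var(f_y)=O(M)$. Then $\Var A(t,f_y)\le CMt^{3-\alpha}$ for all $t>0$. By Kolmogorov's criterion, for $\gamma\ge\gamma_0$ and fixed $y$ the convergence then holds in $C[0,\infty)$.
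\end{rem}

\section{Examples}\label{s4}

In this section $F$ is as in Theorem \ref{thm2}, $M=\lfloor\lambda^\gamma\rfloor$ and $f_y=\sum_{i\le My}n_i$. In each example $\tau$ is bounded, so the conclusions hold for every $\gamma>0$.

\paragraph{Example 1.} (Random-access network, see \cite{bkms}.) The sources are the vertices of a graph, and $s_i\equiv1$. A source opens a session at rate $\theta>0$ if it and all its neighbours are idle, and at rate zero otherwise. Then $\pi$ is the hard-core measure with activity $\theta$. The law $\pi^i$ is the hard-core measure on the graph with $i$ and its neighbours removed.

Chen, Liu and Vigoda \cite{clv} proved that the discrete-time heat-bath chain on $M$ vertices has modified log-Sobolev constant, hence spectral gap, at least $1/(CM)$ in two cases:
\begin{itemize}
\item[(a)] the degrees are at most $\Delta\ge3$, and $\theta<(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$;
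\item[(b)] the graph is the line graph of a graph with degrees at most $\Delta$, and $\theta$ is arbitrary.
\end{itemize}
Here $C$ depends only on $\Delta$ and $\theta$. The Dirichlet form of that chain is $\cD/((1+\theta)M)$, and both classes are closed under removal of vertices. Therefore $\tau=O(1)$, and Theorem \ref{thm1} applies to any sequence of such graphs.

A cycle of length $M$ falls under (b). By the transfer matrix formula, the covariances $\Cov(n_i,n_j)$ decay exponentially with the distance, uniformly in $M$. At distance $k$ they converge to $\nu(1-\nu)(-\nu/(1-\nu))^k$, where $\nu=\frac12(1-(1+4\theta)^{-1/2})$. Summing them gives $\varphi_y=(1-\nu)(1-2\nu)\1_{(0,y]}$. So for every $\theta>0$,
$$
\lambda^{-H(\gamma)}A(\lambda x,f_y)\limfdd(1-\nu)(1-2\nu)V_\gamma(x,y),\qquad c=c_F\nu.
$$
For comparison, the graph without edges gives independent M/G/1/0 queues and the limit $(1-\nu)V_\gamma(x,y)$ with $\nu=\theta/(1+\theta)$. This case is Example 9 of \cite{lps}.

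\paragraph{Example 2.} (Erlang's loss system.) Let $M$ Poisson streams of unit rate share $Q$ circuits, so that $\beta_i(n)=\1(|n|<Q)$ and $s_i\equiv1$. We check that $\tau=1$ for all $M$ and $Q$.

Run two copies of the system with exponential sizes, started from $n$ and $n+e_i$, with the same arrival streams. Let common sessions end simultaneously, and let $\sigma$ be the exponential time at which the extra session ends. If the smaller copy accepts a session that the larger one rejects, let this session also end at time $\sigma$, as the lack of memory permits. After that the two copies have equal occupancy and take the same decisions. In all cases they coincide from time $\sigma$ on. Thus the semigroup satisfies $|\nabla_iP_tG|\le2\e^{-t}\max|G|$. Applied to eigenfunctions, this shows that the spectral gap is at least one. A permanent session merely replaces $Q$ by $Q-1$.

Given $|n|$, the sessions are allocated to the sources independently and uniformly. With $z_M:=\Var|n|/\E|n|$ this gives $\kappa_i(f_y)=\1(i\le My)+(z_M-1)\lfloor My\rfloor/M$. Whenever $z_M\to z$ and $\E|n|/M\to\nu>0$, Theorem \ref{thm2} yields
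\begin{equation}\label{link}
\lambda^{-H(\gamma)}A(\lambda x,f_y)\limfdd V_\gamma(x,y)+(z-1)\,y\,V_\gamma(x,1).
\end{equation}
Here $|n|$ is a Poisson variable with mean $M$, conditioned not to exceed $Q$. At critical load, $Q=M+a\sqrt M+o(\sqrt M)$, we get $\nu=1$, and $z\in(0,1)$ is the variance of a standard normal variable conditioned not to exceed $a$. In overload, $Q\sim\nu M$ with $0<\nu<1$, we get $z=0$, and the limit is a bridge in $y$. In both cases the increments in $y$ are dependent. For $y<1$ the stable limit has jumps of both signs, because a long session of one stream takes a circuit from the others.

\paragraph{Example 3.} (Processor-sharing link at critical load.) Let $\beta_i\equiv1$ and $s_i(n)=s(|n|)$, where $s(k):=\min\{1,Q/k\}$ and $Q=\lceil M+a\sqrt M\rceil$, $a>0$. Given $|n|$, the allocation to sources is again independent and uniform. The law $\varpi$ of $|n|$ satisfies
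\begin{equation}\label{mmq}
M\varpi(k-1)=ks(k)\varpi(k),
\end{equation}
so it is the stationary law of an M/M/$Q$ queue in the regime of \cite{hw}. From \eqref{mmq}, $(|n|-M)/\sqrt M$ converges with all moments to the law with density proportional to $\exp\{-t^2/2+(t-a)_+^2/2\}$. Let $z$ be the variance of this law. Then \eqref{link} holds with $\nu=\bar s=1$, provided $\tau=O(1)$, which we now prove.

The sequence $\varpi(k)$ is log-concave. If $k_0$ is its mode, then $\varpi(k_0)\ge1/(C\sqrt M)$, and on either side of $k_0$ the tail starting at $k$ is at most $\varpi(k)/\varpi(k_0)$. Cheeger's inequality therefore gives
\begin{equation}\label{cheeger}
\Var_\varpi(u)\le CM\sum_k\varpi(k)\big(u(k+1)-u(k)\big)^2.
\end{equation}
Let $\mu(k)$ and $\sigma(k)$ be the mean and standard deviation of $G$ given $|n|=k$. Put $\Delta_k:=\E[(\nabla_IG)^2\,|\,|n|=k]$, where $I$ is an independent uniform source. Then $\cD(G)=M\sum_k\varpi(k)\Delta_k$. Adding $e_I$ turns the conditional law of $n$ at level $k$ into that at level $k+1$. Hence
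$$
(\mu(k+1)-\mu(k))^2+(\sigma(k+1)-\sigma(k))^2\le\Delta_k,\qquad \sigma(k)^2\le k\Delta_{k-1},
$$
the second bound being the Efron--Stein inequality. By \eqref{cheeger} and \eqref{mmq}, it follows that $\Var_\varpi(\mu)+\Var_\varpi(\sigma)\le C\cD(G)$ and $\E_\varpi[s\sigma^2]\le\cD(G)$. Moreover,
$$
(\E_\varpi\sigma)^2\,\E_\varpi s\le2\E_\varpi[s\sigma^2]+2\Var_\varpi(\sigma),\qquad \E_\varpi s\to1.
$$
Thus $\Var(G)=\Var_\varpi(\mu)+\E_\varpi\sigma^2\le C\cD(G)$. A permanent session replaces $s(k)$ by $s(k+1)$. As $ks(k+1)$ is still nondecreasing, the same proof applies to $\pi^i$.

\section{Critical interaction and a second scaling transition}\label{s5}

We now consider $M=\lfloor\lambda^\gamma\rfloor$ ON/OFF sources that excite one another. Let $n\in\{0,1\}^M$, $s_i\equiv1$ and
$$
\beta_i(n)=(1-n_i)\exp\{2(2|n|+1-M)/M\}.
$$
Then \eqref{db} holds for the critical Curie--Weiss measure $\pi(n)\propto\exp\{(2|n|-M)^2/(2M)\}$, and $\rho_i=\nu_i=1/2$. Put
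$$
\xi_\lambda(x):=M^{-3/4}\big(2|n(\lambda x)|-M\big),\qquad A_\lambda(x):=A(\lambda x,|n|)=\tfrac12\lambda M^{3/4}\int_0^x\xi_\lambda(u)\d u.
$$
It is known that $\xi_\lambda(0)\limd\Xi$, where $\Xi$ has density proportional to $\e^{-t^4/12}$ \cite{en}. Also $\P(|\xi_\lambda(0)|>t)\le2\e^{-t^4/C}$ \cite{cd}, so all moments converge.

\begin{theorem}\label{thm3}
Let $F$ be as in Theorem \ref{thm2}, $c=c_F/2$ and $\gamma_1:=2(\alpha-1)$.

\smallskip
\noi (i) If $0<\gamma<\gamma_1$, then $\lambda^{-H(\gamma)-\gamma/2}A_\lambda(x)\limfdd\frac12\E[\Xi^2]\,V_\gamma(x,1)$.

\smallskip
\noi (ii) If $\gamma=\gamma_1$, then $\lambda^{-1-3\gamma/4}A_\lambda(x)\limfdd\frac12\int_0^x\xi(u)\d u$. Here $\xi$ is the unique solution in $\bigcap_{q<\infty}L^q_{\rm loc}[0,\infty)$ of
\begin{equation}\label{fle}
\frac{c}{\alpha-1}\int_0^x(x-u)^{1-\alpha}\big(\xi(u)-\Xi\big)\d u+\frac13\int_0^x\xi(u)^3\d u=B(x),\qquad x\ge0,
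\end{equation}
and $B=V_{\gamma_1}(\cdot,1)$ is a fractional Brownian motion independent of $\Xi$.

\smallskip
\noi (iii) If $\gamma>\gamma_1$, then $\lambda^{-1-3\gamma/4}A_\lambda(x)\limfdd\frac12\Xi\,x$.
\end{theorem}

Equation \eqref{fle} is a fractional Langevin equation of the type studied in \cite{lll}. For Markov mean-field dynamics at criticality, Dawson \cite{dawson} obtained a diffusion with cubic drift. Fractional limits of nearly unstable linear Hawkes processes were found in \cite{jr}.

\medskip

\noi {\bf Proof.} (i) The heat-bath chain for $\pi$ has mixing time $O(M^{3/2})$ \cite[Thm.\,2]{llp}, hence spectral gap at least $M^{-3/2}/C$. Its Dirichlet form is at most $C\cD/M$. The law $\pi^i$ differs from the critical measure on $M-1$ sites by a density bounded above and below, and all nonzero rates $\beta_j$ are bounded above and below. Therefore $\tau\le C\sqrt M$, and \eqref{cond2} holds for $\gamma<\gamma_1$. For $f:=M^{-1/2}|n|$ we have
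$$
\|f\|_*^2\le\tau\Var(f)=O(M),\qquad \kappa_i(f)=2M^{-3/2}\Var|n|\to\tfrac12\E\Xi^2.
$$
So (i) follows from Theorem \ref{thm2}. The other two parts are proved in three steps.

\smallskip
\noi \underline{Step 1.} A modulus of continuity. Put $\beta:=\sum_i\beta_i$ and $J:=\sum_iJ_i=|n|-\beta$. With $m:=2|n|/M-1$,
\begin{equation}\label{taylor}
J=\tfrac M2\big(1+m-(1-m)\e^{2m+2/M}\big)=\tfrac13Mm^3+O(1+Mm^4).
\end{equation}
In particular, $|n|-M/2$ and $\beta-M/2$ have $L^2$ norms $O(M^{3/4})$.

For $L\ge1$ let $Z_L(t)$ be the number of sessions in $\eta_t$ with residual size above $L$. Given $n(t)$ it is binomial, so $\E(Z_L(t)-p(L)|n(t)|)^2\le Mp(L)$. Further,
$$
Z_L(t)=Z_{L+t}(0)+\int_0^t\beta(n(u))\bar F(L+t-u)\d u+\int_{u\le t}\1(r>L+t-u)\d\cN,
$$
and the last term has second moment at most $Mp(L)$. Since $\int_0^t\bar F(L+t-u)\d u=p(L)-p(L+t)$, the variable
$$
p(L)\big(|n(t)|-|n(0)|\big)-\int_0^t\big(\beta(n(u))-|n(0)|\big)\bar F(L+t-u)\d u
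$$
has $L^2$ norm at most $3(Mp(L))^{1/2}$. Dividing by $p(L)M^{3/4}$, we obtain
\begin{equation}\label{mod}
\big(\E|\xi_\lambda(x)-\xi_\lambda(0)|^2\big)^{1/2}\le C\big(M^{-1/4}L^{(\alpha-1)/2}+\lambda x/L\big).
\end{equation}
If $\gamma>\gamma_1$, take $L=\lambda^{1+\delta}$ with a small $\delta>0$. Then \eqref{mod} tends to zero uniformly for bounded $x$, which proves (iii).

From now on $\gamma=\gamma_1$, so that $\sqrt M\sim\lambda^{\alpha-1}$. Fix $X>0$ and $q>\max\{4,1/(2-\alpha),2/(\alpha-1)\}$. Taking $L=\lambda\sqrt\delta$ in \eqref{mod} and interpolating with higher moments gives
$$
\lim_{\delta\to0}\limsup_{\lambda\to\infty}\sup_{x\le\delta}\E|\xi_\lambda(x)-\xi_\lambda(0)|^q=0.
$$
By stationarity, $\xi_\lambda$ is thus approximated in $L^q(0,X)$ by the step functions $\xi_\lambda(\delta\lfloor x/\delta\rfloor)$, which are tight for each $\delta$. Hence $(\xi_\lambda(0),\xi_\lambda)$ is tight in $\R\times L^q(0,X)$ along any sequence $\lambda\to\infty$.

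\smallskip
\noi \underline{Step 2.} The limit equation. Let $Y(t)$ be \eqref{Y} with $\kappa_i\equiv1$ and $T=\lambda X$. Put
$$
B_\lambda(x):=\frac{Y(\lambda x)-\E[Y(\lambda x)\,|\,n(0)]}{\lambda M^{1/4}},\qquad \mathcal K_\lambda(u):=\tfrac12\sqrt M\,p(\lambda u).
$$
Since $\E[Y(t)\,|\,n(0)]=(|n(0)|-M/2)\int_0^tp(u)\d u$, identity \eqref{id} becomes
$$
B_\lambda(x)=\int_0^x\mathcal K_\lambda(x-u)\big(\xi_\lambda(u)-\xi_\lambda(0)\big)\d u+\int_0^x\big(1-p(\lambda(x-u))\big)M^{-1/4}J(n(\lambda u))\d u.
$$
Denote the left-hand side of \eqref{fle} by $\mathcal R(\Xi,\xi)(x)$. By the choice of $q$, the map $\mathcal R$ is continuous from $\R\times L^q(0,X)$ to $C[0,X]$. By dominated convergence, $\mathcal K_\lambda(u)\to\frac c{\alpha-1}u^{1-\alpha}$ in $L^1(0,X)$. With \eqref{taylor} this yields
\begin{equation}\label{RB}
\E\big|B_\lambda(x)-\mathcal R(\xi_\lambda(0),\xi_\lambda)(x)\big|\to0,\qquad 0\le x\le X.
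\end{equation}

Next we find the limit of $B_\lambda$. A linear combination $\sum_k\theta_kB_\lambda(x_k)$ equals
$$
\sum_{(i,r)\in\eta_0}\Big(h(0,r)-\int h(0,\cdot)\,\d F_e\Big)+\int_{u\le T}h(u,r)\d\cN,
$$
where $h$ does not depend on $i$ and $|h(u,r)|\le C(r\wedge\lambda)/(\lambda M^{1/4})$. Consequently,
$$
\int|\Psi(h)|\,\d F\le\frac C{\lambda M},\qquad \int|\Psi(h)|\,\d F_e\le\frac CM,\qquad \int|h|\,\d F_e\le CM^{-3/4}.
$$
The first bound and $\E|\beta-M/2|=o(M)$ give \eqref{lln}, hence \eqref{mart}. By the other two bounds, the ch.f.\ of the sum over $\eta_0$, given $n(0)$, equals
$$
\exp\Big\{|n(0)|\int\Psi(h(0,r))F_e(\d r)\Big\}+O(M^{-1/2}),
$$
and $|n(0)|$ can be replaced here by $M/2$ with an error $o_P(1)$. So the conditional ch.f.\ of $\sum_k\theta_kB_\lambda(x_k)$ given $n(0)$ differs from \eqref{target} by $o_P(1)$. As $\lambda M^{1/4}\sim\lambda^{H(\gamma_1)}$, Proposition \ref{prop1} shows that $(\xi_\lambda(0),B_\lambda)\limfdd(\Xi,B)$, with independent components. By \eqref{RB}, every limit point of $(\xi_\lambda(0),\xi_\lambda)$ satisfies \eqref{fle} on $[0,X]$ for a pair $(\Xi,B)$ with this law.

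\smallskip
\noi \underline{Step 3.} Uniqueness. Let $\xi,\xi'\in L^q(0,X)$ solve \eqref{fle} with the same data. Put $v:=\xi-\xi'$ and $w:=\xi^2+\xi\xi'+\xi'^2\in L^{q/2}(0,X)$. The convolution of $u^{1-\alpha}$ and $u^{\alpha-2}$ on $(0,\infty)$ is a positive constant. Subtracting the equations, convolving with $u^{\alpha-2}$ and differentiating, we obtain
$$
v(x)=-c'\int_0^x(x-u)^{\alpha-2}w(u)v(u)\d u\qquad\text{a.e.},
$$
with a constant $c'>0$. Suppose that $v=0$ on $(0,x_0)$, where $x_0\ge0$. By the inequalities of Young and H\"older, the norm of $v$ in $L^2(x_0,(x_0+\delta)\wedge X)$ is at most
$$
c'\,\|u^{\alpha-2}\|_{L^{q/(q-2)}(0,\delta)}\,\|w\|_{L^{q/2}(0,X)}
$$
times itself. This factor is below one for some $\delta>0$ independent of $x_0$. Hence $v=0$ on $(0,X)$.

The continuous map $(a,\xi)\mapsto(a,\mathcal R(a,\xi))$ is therefore injective, and it has a Borel inverse on its image. So all limit points in Step 2 have the same law, and \eqref{fle} is almost surely solvable. By uniqueness, the solutions for different $X$ and $q$ are consistent. Part (ii) follows. \hfill$\Box$

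\begin{rem}
Theorem \ref{thm3} shows that the condition $\tau\ell^{1-\alpha}\to0$ in Theorem \ref{thm1} cannot be replaced by $\limsup\tau\ell^{1-\alpha}\le\delta$, for any $\delta>0$. Take $\gamma=\gamma_1$, $f=M^{-1/2}|n|$ and $T=K\lambda$ with a large fixed $K$. Then $\limsup\tau\ell^{1-\alpha}\le CK^{1-\alpha}$, and all other hypotheses hold. The process $d_\lambda^{-1}A^\circ(\lambda x,f)$ converges to a fractional Brownian motion, whose variance is a positive multiple of $x^{3-\alpha}$. The limit of $d_\lambda^{-1}A(\lambda x,f)$ has variance $O(x^2)$. The two laws differ for small $x$, so \eqref{main} fails.
\end{rem}

\end{document}
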